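\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vol}{\operatorname{vol}}

\title{Positivity and a Universal Law for the Leading Ehrhart Coefficients
of Transportation, Flow and Partition Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
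Let $c(k)$ be the coefficient of $r^{d-k}$ in the Ehrhart function of a
$d$-dimensional polytope $\{x\ge0:Ax=b\}$. Suppose that $A$ is
$\kappa$-robust, a condition that extends $\kappa$-edge-connectivity from
graphs to integer matrices. We prove that for $k\le\kappa/5$ the
coefficient $c(k)$ is positive and
$c(k)/c(0)=(c(1)/c(0))^k\,e^{O(k^2/\kappa)}/k!$, uniformly in $A$ and $b$.
Both the range and the error term are optimal up to constants. The result
applies to transportation polytopes with arbitrary margins, to flow
polytopes and to multiway tables. Its special case for the Birkhoff
polytope is Stanley's conjecture, recently proved by Liu and Tang.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $A$ be an integer matrix with columns $a_1,\ldots,a_N$ whose kernel
contains no nonzero nonnegative vector. The \emph{partition polytope} with
right-hand side $b$ is
\[
 P(b)=\{x\in\R^N: Ax=b,\ x\ge0\}.
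\]
We call $b$ \emph{admissible} if $b\in A\Z^N$ and some point of $P(b)$ has
all its coordinates positive. In that case $P(b)$ has dimension
$d=N-\operatorname{rank}A$, and its \emph{Ehrhart function} is a
quasi-polynomial
\begin{equation}\label{eq:ehrhart}
 L(r)=\#\bigl(rP(b)\cap\Z^N\bigr)=\sum_{k=0}^{d}c(k)\,r^{d-k},
\end{equation}
where each $c(k)$ may depend periodically on $r$. If $A$ records the row
and column sums of an $m\times n$ matrix, then $P(b)$ is a
\emph{transportation polytope}. The \emph{Birkhoff polytope} $B_n$ is the
case in which $m=n$ and all margins equal $1$.

Little is known about the signs and sizes of the $c(k)$, even for
transportation polytopes. Stanley conjectured that all Ehrhart coefficients
of $B_n$ are positive; see the survey~\cite{Liu}. These coefficients were
computed for $n\le9$ by Beck and Pixton~\cite{BP}, and for $n\le14$ by
Jiang, Xin, Zhang, and Zhong~\cite{JXZZ}. Ferroni and McGinnis~\cite{FM}
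proved positivity for transportation polytopes with two rows, and Li and
Shao~\cite{LS} extended their theorem to polypositroids. For Tesler
polytopes, which are flow polytopes of complete graphs, Lee and
Liu~\cite{LL} proved that the third and fourth highest coefficients are
positive. Stanley~\cite[Exercise~4.54]{EC} also conjectured that
$c(k)/c(0)\sim n^{3k}/(2^kk!)$ for $B_n$ when $k$ is fixed. Liu and
Tang~\cite{LT} recently deduced this from Vitali's theorem and the
enumeration formula of Canfield and McKay~\cite{CM}. No such enumeration
formula is available for arbitrary margins.

Since $c(1)/c(0)=n(n-1)^2/2$ for $B_n$, the theorem of Liu and Tang says
that
\begin{equation}\label{eq:law}
 \frac{c(k)}{c(0)}\sim\frac1{k!}\left(\frac{c(1)}{c(0)}\right)^k .
\end{equation}
We show that \eqref{eq:law} has nothing to do with equal margins or with
symmetry, and follows from connectivity alone. For a positive integer
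$\kappa$, we say that $A$ is \emph{$\kappa$-robust} if the following two
conditions hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Every $w$ in the real row space of $A$ satisfies
$\|w\|_1\ge\kappa\|w\|_\infty$.
\item Deleting fewer than $\kappa$ columns of $A$ does not change the group
generated by the columns.
\end{enumerate}
The incidence matrix of a $\kappa$-edge-connected graph is $\kappa$-robust.
In particular, $m\times n$ transportation polytopes have
$\kappa=\min(m,n)$. Condition (R1) is a form of the null space property
used in compressed sensing~\cite{CDD}.

\begin{theorem}\label{thm:main}
Let $A$ be $\kappa$-robust with $\kappa\ge10$, and let $b$ be admissible.
For every integer $k$ with $0\le k\le\kappa/5$, the coefficient $c(k)$ is
independent of $r$, it is positive, and
\[
 \frac{c(k)}{c(0)}
 =\frac1{k!}\left(\frac{c(1)}{c(0)}\right)^k e^{\varepsilon},
 \qquad\text{where}\quad
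 |\varepsilon|\le\frac{4k(k-1)}{\kappa}.
\]
\end{theorem}

The bound does not involve $b$ or the dimension. Thus \eqref{eq:law} holds
whenever $k=o(\sqrt\kappa)$, and positivity extends to $k$ of order
$\kappa$. Neither range can be improved by more than a constant factor.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that the following hold for every
$\kappa\ge10$.
\begin{enumerate}
\item For the simplex $\{x\ge0:x_1+\cdots+x_\kappa=1\}$, whose matrix is
$\kappa$-robust, the quantity $\varepsilon$ in Theorem~\ref{thm:main}
satisfies $\varepsilon\le-k(k-1)/(2\kappa)$.
\item There are a $\kappa$-robust matrix $A$ and an admissible $b$ such
that $L$ is a polynomial and $c(k)<0$ for some $k\le C\kappa$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} concerns the leading coefficients only. It does not
settle the conjecture that \emph{all} Ehrhart coefficients of $B_n$ are
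positive, and by Theorem~\ref{thm:sharp} a proof of that conjecture must
use more than connectivity.

Our proof counts no lattice points. We introduce an auxiliary volume
function $V(h)$, obtained by moving every constraint of $P(b)$ outward by
$h$. In Section~\ref{sec:estimates} we compare $c(k)$ with the derivative
$V^{(k)}(0)$, and then bound this derivative from both sides. In
Section~\ref{sec:main-proof} we prove Theorem~\ref{thm:main} and apply it
to flows and tables. Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:sharp}.

\section{Estimates for the auxiliary volume function}\label{sec:estimates}

Throughout this section, $A$ is $\kappa$-robust, $\kappa\ge10$, and $b$ is
admissible. By writing the columns in a basis of $A\Z^N$, we may assume
that they generate $\Z^p$, where $p=\operatorname{rank}A$. This changes
neither the polytopes nor the row space. Our assumption on $\ker A$ implies
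that some linear form on $\R^p$ is positive on every column. Condition (R2)
gives $d\ge\kappa-1$. Volumes in a translate of a rational subspace of
$\R^N$ are normalized by the integer lattice of that subspace.

Set $E=\{1,\ldots,N\}$. For $S\subset E$ with $|S|<\kappa$ and $u\in\R^p$,
define
\[
 P_S(u)=\{x\in P(u):x_e=0\text{ for all }e\in S\},\qquad
 T_S(u)=\vol_{d-|S|}P_S(u),
\]
and put $T=T_\emptyset$. By (R2), the columns outside $S$ generate $\Z^p$.
Hence every test function $\varphi$ on $\R^p$ satisfies
\begin{equation}\label{eq:pushforward}
 \int_{\R_{\ge0}^{E\setminus S}}
 \varphi\Bigl(\sum_{f\notin S}x_fa_f\Bigr)\,dx
 =\int_{\R^p}\varphi(u)\,T_S(u)\,du .
\end{equation}
Let $\partial_e$ be the derivative in the direction $a_e$, and let
$D=\sum_e\partial_e$. The auxiliary volume function is
\begin{equation}\label{eq:V}
 V(h)=T(b+hA\one)=\vol_d\{x:Ax=b,\ x\ge-h\one\},
\end{equation}
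where $\one=(1,\ldots,1)\in\R^N$. Finally, define the homogeneous
differential operators $\Td_k$ by
\begin{equation}\label{eq:todd}
 \sum_{k\ge0}\Td_k\,z^k=\prod_{e\in E}\frac{z\partial_e}{1-e^{-z\partial_e}} .
\end{equation}

A \emph{chamber} is a connected component of the set obtained from the cone
generated by all the columns by removing every cone generated by fewer than
$p$ columns. We need the following formula of Brion and Vergne~\cite{BV};
see also Szenes and Vergne~\cite{SV}.

\begin{theorem}[Brion--Vergne]\label{BV}
On each chamber $\mathfrak c$, the function $T$ agrees with a homogeneous
polynomial $T_{\mathfrak c}$ of degree $d$. There is a finite set $\Gamma$
of finite-order characters of $\Z^p$, containing the trivial character,
such that every $u\in\Z^p$ in the closure of $\mathfrak c$ satisfies
\[
 \#\bigl(P(u)\cap\Z^N\bigr)
 =\sum_{\chi\in\Gamma}\chi(u)
 \left(\prod_{e\in E}
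 \frac{\partial_e}{1-\chi(a_e)^{-1}e^{-\partial_e}}\;T_{\mathfrak c}\right)(u).
\]
Here each factor is expanded as a power series in $\partial_e$.
\end{theorem}

\subsection{Smoothness}\label{subsec:smooth}

Condition (R1) enters only through the next lemma.

\begin{lemma}\label{lem:exchange}
Let $S\subset E$ with $|S|=j<\kappa$, and let $e\in S$. There are real
numbers $\gamma_{S,e,f}$, for $f\notin S$, such that
\[
 a_e=\sum_{f\notin S}\gamma_{S,e,f}\,a_f,
 \qquad |\gamma_{S,e,f}|\le\frac1{\kappa-j}.
\]
\end{lemma}

\begin{proof}
For $w$ in the row space of $A$, condition (R1) gives
\[
 \sum_{f\notin S}|w_f|\ge(\kappa-j)\|w\|_\infty\ge(\kappa-j)|w_e|.
\]
Therefore $(w_f)_{f\notin S}\mapsto w_e$ is a well-defined linear
functional of norm at most $1/(\kappa-j)$ on a subspace of
$\ell^1(E\setminus S)$. By the Hahn--Banach theorem, it has the form
$\sum_{f\notin S}\gamma_{S,e,f}w_f$ with
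$|\gamma_{S,e,f}|\le1/(\kappa-j)$. Now let $w$ run over the rows of $A$.
\end{proof}

We fix these numbers once and for all. The smoothness in the next lemma is
a standard property of multivariate splines (see~\cite{DM}); we include the
short proof.

\begin{lemma}\label{lem:smooth}
The function $T_S$ is continuous for $|S|\le\kappa-2$, and $T$ is of class
$C^{\kappa-2}$. For $|S|\le\kappa-3$, we have
\begin{equation}\label{eq:derivative}
 \partial_eT_S=
 \begin{cases}
  T_{S\cup\{e\}},& e\notin S,\\[2pt]
  \sum_{f\notin S}\gamma_{S,e,f}\,T_{S\cup\{f\}},& e\in S.
 \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $|S|\le\kappa-2$, and let $C_S$ be the cone generated by the columns
outside $S$. The function $T_S$ vanishes outside $C_S$. By the
Brunn--Minkowski inequality, $T_S^{1/(d-|S|)}$ is concave on $C_S$, so
$T_S$ is continuous in the interior of $C_S$.

Let $u$ be a boundary point of $C_S$. Since the columns outside $S$ span
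$\R^p$, one of them, say $a_f$, lies off a supporting hyperplane of $C_S$
at $u$. Then $P_S(u)=P_{S\cup\{f\}}(u)$, and this polytope has dimension
less than $d-|S|$ by (R2). Thus $T_S(u)=0$. By compactness, $P_S(u')$ lies
in any prescribed neighborhood of $P_S(u)$ when $u'$ is close to $u$. Hence
$T_S$ is continuous at $u$.

For $e\notin S$, replace $\varphi$ by $-\partial_e\varphi$ in
\eqref{eq:pushforward} and integrate over $x_e$. This proves the first case
of \eqref{eq:derivative} in the sense of distributions. The second case
follows from the first and Lemma~\ref{lem:exchange}. By induction, every
derivative of $T$ of order $j\le\kappa-2$ is a linear combination of the
continuous functions $T_S$ with $|S|=j$. So $T$ is of class $C^{\kappa-2}$,
and \eqref{eq:derivative} holds pointwise.
\end{proof}

\begin{lemma}\label{lem:coefficient}
For $0\le k\le\kappa-2$, we have $c(k)=(\Td_kT)(b)$. In particular, $c(k)$
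is independent of $r$.
\end{lemma}

\begin{proof}
Choose a chamber $\mathfrak c$ whose closure contains $b$, and apply
Theorem~\ref{BV} with $u=rb$. If $\chi$ is nontrivial, then (R2) shows that
$\chi(a_e)\ne1$ for at least $\kappa$ indices $e$. The factor belonging to
each such index is divisible by $\partial_e$. Hence $\chi$ contributes
$\chi(b)^r$ times a polynomial in $r$ of degree at most $d-\kappa$.

The trivial character contributes
$\sum_k(\Td_kT_{\mathfrak c})(b)\,r^{d-k}$. By Lemma~\ref{lem:smooth}, the
derivatives of $T_{\mathfrak c}$ and $T$ of order at most $\kappa-2$ agree
on the closure of $\mathfrak c$.
\end{proof}

\subsection{Comparison with the Todd operator}\label{subsec:todd}

We use \eqref{eq:derivative} to rewrite $\Td_kT$ as a combination of the
nonnegative functions $T_S$. Reductions of this kind underlie the local
formulas for Todd classes of Pommersheim and Thomas~\cite{PT}. The new
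point is that robustness controls the coefficients.

For $j\le\kappa-2$, let $\mathcal V_j$ be the real vector space with basis
$\{[S]:S\subset E,\ |S|=j\}$. Let $\ev$ be the linear map sending $[S]$ to
$T_S$. For $j\le\kappa-3$, define linear maps
$M_e,J\colon\mathcal V_j\to\mathcal V_{j+1}$ by
\[
 M_e[S]=
 \begin{cases}
  [S\cup\{e\}],& e\notin S,\\[2pt]
  \sum_{f\notin S}\gamma_{S,e,f}\,[S\cup\{f\}],& e\in S,
 \end{cases}
 \qquad
 J[S]=\sum_{f\notin S}[S\cup\{f\}],
\]
and put $M=\sum_eM_e$. The maps $M_e$ need not commute, but
\eqref{eq:derivative} gives
\begin{equation}\label{eq:intertwine}
 \ev(M_ev)=\partial_e\ev(v).
\end{equation}
Inequalities and absolute values for vectors and linear maps are understood
entrywise. Note that $v\ge0$ implies $\ev(v)\ge0$. The coefficient of
$[S\cup\{f\}]$ in $M[S]$ is $1+\sum_{e\in S}\gamma_{S,e,f}$, so
\begin{equation}\label{eq:MJ}
 \Bigl(1-\frac{j}{\kappa-j}\Bigr)J\le M\le\Bigl(1+\frac{j}{\kappa-j}\Bigr)J
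 \qquad\text{on }\mathcal V_j .
\end{equation}
In particular, $M\ge0$ on $\mathcal V_j$ for $j\le\kappa/2$.

\begin{lemma}\label{lem:powersum}
If $l\ge2$ and $j+l\le\kappa/5$, then
\[
 \Bigl|\sum_{e\in E}M_e^{\,l}\Bigr|
 \le\frac53\Bigl(\frac{5}{3\kappa}\Bigr)^{l-1}M^l
 \qquad\text{on }\mathcal V_j .
\]
\end{lemma}

\begin{proof}
Put $\eta=5/(4\kappa)$. Every set $S'$ that occurs below has at most
$\kappa/5$ elements. If $e\in S'$, then $|M_e[S']|\le\eta J[S']$, and every
set occurring in $M_e[S']$ again contains $e$. For $|S|=j$, it follows that
\[
 |M_e^{\,l}[S]|\le\eta^{l-1}J^{l-1}[S\cup\{e\}]\quad(e\notin S),
 \qquad
 |M_e^{\,l}[S]|\le\eta^{l}J^{l}[S]\quad(e\in S).
\]
Summing over $e$ and using $j\eta\le1/4$, we get
$|\sum_eM_e^{\,l}|\le\frac54\eta^{l-1}J^l$. In the degrees under
consideration, \eqref{eq:MJ} gives $J\le\frac43M$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:comparison}
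For $0\le k\le\kappa/5$, we have
\[
 \prod_{i=2}^k\Bigl(1-\frac{3i}{2\kappa}\Bigr)\frac{V^{(k)}(0)}{2^kk!}
 \le c(k)\le
 \prod_{i=2}^k\Bigl(1+\frac{3i}{2\kappa}\Bigr)\frac{V^{(k)}(0)}{2^kk!}.
\]
In particular, $c(0)=V(0)$ and $c(1)=V'(0)/2$.
\end{lemma}

\begin{proof}
Write $1-t/(e^t-1)=t/2-\sum_{l\ge1}\beta_lt^{2l}$. Euler's formula for the
Bernoulli numbers gives
\[
 |\beta_l|=\frac{2\zeta(2l)}{(2\pi)^{2l}}\le\frac1{12\,(2\pi)^{2l-2}} .
\]
Taking the logarithmic derivative of \eqref{eq:todd}, we obtain
\[
 k\Td_k=\frac12D\Td_{k-1}
 -\sum_{1\le l\le k/2}\beta_l\Bigl(\sum_e\partial_e^{2l}\Bigr)\Td_{k-2l}.
\]
Accordingly, define $\tau_k\in\mathcal V_k$ by $\tau_0=[\emptyset]$ and
\begin{equation}\label{eq:recursion}
 k\tau_k=\frac12M\tau_{k-1}
 -\sum_{1\le l\le k/2}\beta_l\Bigl(\sum_eM_e^{2l}\Bigr)\tau_{k-2l}.
\end{equation}
By \eqref{eq:intertwine}, we have $\ev(\tau_k)=\Td_kT$. We claim that, for
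$1\le k\le\kappa/5$,
\begin{equation}\label{eq:claim}
 \tau_k\ge0
 \qquad\text{and}\qquad
 \Bigl|\tau_k-\frac{M\tau_{k-1}}{2k}\Bigr|
 \le\frac{3k}{2\kappa}\cdot\frac{M\tau_{k-1}}{2k}.
\end{equation}
For $k=1$ we have $\tau_1=M\tau_0/2$, so the claim holds.

Let $k\ge2$, and assume the claim for all smaller indices. For $1\le i<k$
we have $3i/(2\kappa)\le1/3$, and hence $M\tau_{i-1}\le3k\,\tau_i$. Since
$M\ge0$, iteration gives
\[
 M^{2l}\tau_{k-2l}\le(3k)^{2l-1}M\tau_{k-1}\qquad(1\le l\le k/2).
\]
Put $\xi=5k/\kappa\le1$. By Lemma~\ref{lem:powersum}, the absolute value of
the sum in \eqref{eq:recursion} is at most
\[
 \frac5{36}\sum_{l\ge1}\frac{\xi^{2l-1}}{(2\pi)^{2l-2}}\,M\tau_{k-1}
 \le\frac{25k}{36\kappa}\cdot\frac{1}{1-(2\pi)^{-2}}\,M\tau_{k-1}
 \le\frac{3k}{4\kappa}\,M\tau_{k-1}.
\]
Dividing by $k$ gives the second assertion of \eqref{eq:claim}. The first
follows because $3k/(2\kappa)<1$ and $M\tau_{k-1}\ge0$.

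Using $M\ge0$ once more, we deduce from \eqref{eq:claim} and
$\tau_1=M\tau_0/2$ that
\[
 \prod_{i=2}^k\Bigl(1-\frac{3i}{2\kappa}\Bigr)\frac{M^k\tau_0}{2^kk!}
 \le\tau_k\le
 \prod_{i=2}^k\Bigl(1+\frac{3i}{2\kappa}\Bigr)\frac{M^k\tau_0}{2^kk!}.
\]
Apply $\ev$ and evaluate at $b$. Then $\tau_k$ becomes $c(k)$, by
Lemma~\ref{lem:coefficient}, and $M^k\tau_0$ becomes
$(D^kT)(b)=V^{(k)}(0)$.
\end{proof}

\subsection{Two-sided bounds for the derivatives}\label{subsec:derivatives}

Set
\[
 K=\lfloor\kappa/2\rfloor,\qquad s=\frac{V'(0)}{V(0)} .
\]
Here $V(0)>0$ because $b$ is admissible. Since $K+1\le\kappa-2$, the
function $V$ is of class $C^{K+1}$. We show that the sequence $V^{(k)}(0)$,
for $k\le K$, is both nearly log-convex and log-concave. The first property
comes from the integral representation of multiply monotone functions, as
in Williamson~\cite{Wil}.

\begin{lemma}\label{lem:lower}
We have $s>0$, and for $0\le k\le K$,
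\[
 \frac{V^{(k)}(0)}{V(0)}\ge s^k\prod_{i=1}^{k-1}\Bigl(1-\frac iK\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:MJ}, we have $M^{K+1}[\emptyset]\ge0$. Thus $D^{K+1}T\ge0$ on
all of $\R^p$, and so $V^{(K+1)}\ge0$ on $\R$. A linear form that is
positive on every column is negative at $b+hA\one$ when $h$ is sufficiently
negative. For such $h$ we have $V(h)=0$. Taylor's formula therefore gives
\[
 \mu_j:=(K-j)!\,V^{(j)}(0)=\int_0^\infty t^{K-j}\,V^{(K+1)}(-t)\,dt
 \qquad(0\le j\le K).
\]
Since $\mu_0>0$, every $\mu_j$ is positive, and hence $s>0$. The
Cauchy--Schwarz inequality gives $\mu_j^2\le\mu_{j-1}\mu_{j+1}$.
Consequently $\mu_k/\mu_0\ge(\mu_1/\mu_0)^k=(s/K)^k$, which is the stated
bound.
\end{proof}

For the upper bound we use mixed volumes~\cite[Chapters~5 and~7]{Sch}. For
$d$-dimensional convex bodies $P$ and $Q$ in parallel $d$-dimensional
spaces, there are positive numbers $W_0,\ldots,W_d$ such that
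\begin{equation}\label{eq:AF}
 \vol_d(P+hQ)=\sum_{k=0}^d\binom dkW_kh^k\quad(h\ge0),
 \qquad W_k^2\ge W_{k-1}W_{k+1}\quad(0<k<d).
\end{equation}
The second assertion is the Alexandrov--Fenchel inequality.

\begin{lemma}\label{lem:upper}
For $0\le k\le K$, we have $V^{(k)}(0)/V(0)\le s^k$.
\end{lemma}

\begin{proof}
Let $P=P(b)$ and $Q=\{y\in\ker A:y\ge-\one\}$. For $h>0$, let $P_h$ be the
polytope on the right of \eqref{eq:V}. Clearly $P+hQ\subseteq P_h$. We
claim that
\begin{equation}\label{eq:minkowski}
 V(h)=\vol_d(P+hQ)+O(h^{K+1})\qquad(h\downarrow0),
\end{equation}
where the implied constant may depend on $A$ and $b$.

Take $x\in P_h$, and suppose that $S=\{e:x_e<h\}$ has $j\le K$ elements.
Define $y\in\R^N$ by
\[
 y_e=\min(x_e,0)\quad(e\in S),\qquad
 y_f=-\sum_{e\in S}\gamma_{S,e,f}\,y_e\quad(f\notin S).
\]
Lemma~\ref{lem:exchange} shows that $Ay=0$ and that
$|y_f|\le jh/(\kappa-j)\le h$ for $f\notin S$. Also $-h\le y_e\le0$ for
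$e\in S$. Hence $y\in hQ$ and $x-y\ge0$, so $x\in P+hQ$.

It follows that every point of $P_h\setminus(P+hQ)$ has at least $K+1$
coordinates in $[-h,h]$. Any $K+1$ coordinates are linearly independent
functions on $\ker A$, because the remaining columns span $\R^p$. As $P_h$
stays bounded when $h\downarrow0$, these points form a set of volume
$O(h^{K+1})$. This proves \eqref{eq:minkowski}.

Comparing Taylor coefficients in \eqref{eq:minkowski} and \eqref{eq:AF}, we
get $V^{(k)}(0)=d(d-1)\cdots(d-k+1)\,W_k$ for $k\le K$. The inequality in
\eqref{eq:AF} gives $W_k/W_0\le(W_1/W_0)^k=(s/d)^k$, and the lemma follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le k\le\kappa/5$. By Lemma~\ref{lem:coefficient}, $c(k)$ is
independent of $r$. By Lemmas~\ref{lem:comparison} and~\ref{lem:lower}, it
is positive and $c(1)/c(0)=s/2$. The formula is trivial for $k\le1$, so
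assume $k\ge2$. We use the inequality $|\log(1\pm t)|\le t/(1-t)$ for
$0\le t<1$.

For $i\le k$ we have $3i/(2\kappa)\le3/10$, and
$\sum_{i=2}^ki\le k(k-1)$. Lemma~\ref{lem:comparison} therefore gives
\begin{equation}\label{eq:first}
 \left|\log\frac{2^kk!\,c(k)}{V^{(k)}(0)}\right|
 \le\frac{10}{7}\sum_{i=2}^k\frac{3i}{2\kappa}
 \le\frac{15}{7}\cdot\frac{k(k-1)}{\kappa}.
\end{equation}
Next, $K\ge(\kappa-1)/2\ge9\kappa/20$, and $i/K\le2/5$ for $i\le k-1$.
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\begin{equation}\label{eq:second}
 \left|\log\frac{V^{(k)}(0)}{s^kV(0)}\right|
 \le\frac53\sum_{i=1}^{k-1}\frac iK
 \le\frac{50}{27}\cdot\frac{k(k-1)}{\kappa}.
\end{equation}
The two logarithms add up to $\varepsilon$, and $15/7+50/27<4$.
\end{proof}

The same estimates give the leading coefficients a geometric meaning.

\begin{corollary}\label{cor:faces}
In the setting of Theorem~\ref{thm:main}, let $F_k$ be the sum of the
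normalized volumes of the faces of $P(b)$ of codimension $k$. For
$0\le k\le\kappa/5$,
\[
 \left|\log\frac{2^k\,c(k)}{F_k}\right|\le\frac{3k(k-1)}{\kappa}.
\]
\end{corollary}

\begin{proof}
Any $k+1$ coordinates are independent on $\ker A$, so a face of codimension
$k$ lies in exactly $k$ coordinate hyperplanes. Hence
$F_k=\sum_{|S|=k}T_S(b)$, which is the value of $\ev(J^k[\emptyset])/k!$ at
$b$. For $j<k$ we have $j/(\kappa-j)\le5j/(4\kappa)\le1/4$, so
\eqref{eq:MJ} gives
\[
 \left|\log\frac{V^{(k)}(0)}{k!\,F_k}\right|
 \le\frac43\sum_{j=1}^{k-1}\frac{5j}{4\kappa}
 =\frac56\cdot\frac{k(k-1)}{\kappa}.
\]
Combine this with \eqref{eq:first}, which is trivially valid for $k\le1$,
and note that $15/7+5/6<3$.
\end{proof}

In applications, robustness is easily checked. A \emph{move through $e$} is
a vector $y\in\ker A$ with entries in $\{0,\pm1\}$ and $y_e=1$. Moves
through $e$ are \emph{disjoint} if their supports pairwise meet only in
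$e$.

\begin{lemma}\label{lem:moves}
If there are $\kappa-1$ disjoint moves through every index $e$, then $A$ is
$\kappa$-robust.
\end{lemma}

\begin{proof}
A vector $w$ in the row space is orthogonal to every move. So for each move
$y$ through $e$, the sum of $|w_f|$ over the indices $f\ne e$ in the
support of $y$ is at least $|w_e|$. Disjointness gives
$\|w\|_1\ge\kappa|w_e|$, which proves (R1).

If $|S|<\kappa$ and $e\in S$, then one of the $\kappa-1$ moves through $e$
avoids $S\setminus\{e\}$. This move writes $a_e$ as an integer combination
of columns outside $S$, which proves (R2).
\end{proof}

\begin{corollary}\label{cor:applications}
The conclusions of Theorem~\ref{thm:main} hold in each of the following
cases, provided that $\kappa\ge10$.
\begin{enumerate}
\item Flow polytopes of an acyclic directed multigraph whose underlying
undirected graph is $\kappa$-edge-connected, for every integral netflow
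that admits a flow positive on all edges.
\item Transportation polytopes of size $m\times n$ with arbitrary positive
integer margins, with $\kappa=\min(m,n)$.
\item Polytopes of nonnegative $n_1\times\cdots\times n_q$ arrays with any
nonempty family of marginal tables prescribed, each obtained by summing
over at least one index. Here the marginals are admissible and
$\kappa=\min_ln_l$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), Menger's theorem gives $\kappa-1$ edge-disjoint paths that join the
ends of an edge $e$ and avoid $e$. Each path forms a cycle with $e$, and
the signed indicator vectors of these cycles are disjoint moves. Case (ii)
is case (i) for the complete bipartite graph $K_{m,n}$.

In (iii), fix a cell $(i_1,\ldots,i_q)$. For each $l$, choose distinct
indices $j_{l,1},\ldots,j_{l,\kappa-1}$ different from $i_l$. With
$\mathbf e_i$ denoting a unit vector, the arrays
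$\bigotimes_l(\mathbf e_{i_l}-\mathbf e_{j_{l,t}})$, for $1\le t<\kappa$,
have all line sums zero. They are therefore disjoint moves through the
given cell. In all cases Lemma~\ref{lem:moves} applies.
\end{proof}

For example, the complete graph on $n+1$ vertices is $n$-edge-connected.
Hence, for $n\ge10$, the Chan--Robbins--Yuen polytope and the Tesler
polytopes with positive hook sums on this graph have $c(k)>0$ for all
$k\le n/5$.

When all line sums are equal, the ratio $c(1)/c(0)$ is explicit. We obtain
Stanley's formula in every number of dimensions, with an error term.

\begin{corollary}\label{cor:stanley}
Let $q\ge2$ and $n\ge10$, and let $L(r)$ count the nonnegative integer
arrays of size $n\times\cdots\times n$, with $q$ indices, whose line sums
all equal $r$. For $0\le k\le n/5$,
\[
 \frac{c(k)}{c(0)}=\frac1{k!}\left(\frac{n(n-1)^q}{2}\right)^ke^{\varepsilon},
 \qquad|\varepsilon|\le\frac{4k(k-1)}{n}.
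\]
\end{corollary}

\begin{proof}
The vector $b$ of unit line sums is admissible. Indeed, it is realized by
the indicator of the cells with $i_1+\cdots+i_q\equiv0\pmod n$, and also by
the constant array $1/n$. We have $d=(n-1)^q$ and $A\one=nb$. Thus
$V(h)=(1+nh)^dV(0)$ near $h=0$, and $c(1)/c(0)=nd/2$. Now apply
Corollary~\ref{cor:applications}(iii).
\end{proof}

The case $q=2$ with $k$ fixed is the theorem of Liu and Tang~\cite{LT}.

\section{Sharpness of the ranges}\label{sec:sharp}

The example for part (ii) is a variant of Stanley's order polytopes with
negative Ehrhart coefficients, studied by Liu and Tsuchiya~\cite{LTs}. We
replace each variable there by a bundle of $\kappa$ variables.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) The vectors $\mathbf e_i-\mathbf e_j$ with $j\ne i$ are $\kappa-1$
disjoint moves through $i$, so the matrix is $\kappa$-robust. Here
$d=\kappa-1$ and $L(r)=\binom{r+d}{d}$. Thus $c(k)/c(0)$ is the $k$-th
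elementary symmetric function of $1,\ldots,d$. Maclaurin's inequality gives
\[
 e^{\varepsilon}\le\prod_{i=1}^{k-1}\Bigl(1-\frac id\Bigr)
 \le e^{-k(k-1)/(2\kappa)} .
\]

(ii) For a positive integer $m$, take variables $x_{l,i}$ with $0\le l\le m$
and $1\le i\le\kappa$, subject to
\[
 \sum_{i=1}^\kappa x_{0,i}+\sum_{i=1}^\kappa x_{l,i}=1
 \qquad(1\le l\le m).
\]
The right-hand side is admissible. Transferring one unit between two
variables with the same $l$ is a move, so the matrix is $\kappa$-robust.
The Ehrhart function is
\[
 L(r)=\sum_{t=0}^r\binom{r-t+\kappa-1}{\kappa-1}g(t),
 \qquad g(t)=\binom{t+\kappa-1}{\kappa-1}^m .
\]
The polynomial $g$ has degree $\delta=m(\kappa-1)$, and $L$ is a polynomial
of degree $d=\delta+\kappa$. The $\kappa$-th backward difference of $L$ is
$g$. Writing $\partial=d/dr$, we therefore have
\[
 \partial^\kappa L=\Bigl(\frac{\partial}{1-e^{-\partial}}\Bigr)^{\kappa}g .
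\]

Let $g_i$ be the coefficient of $r^{\delta-i}$ in $g(r)$, and let
$\theta_j=[t^j]\bigl(t/(1-e^{-t})\bigr)^\kappa$. Write $(y)_j$ for the
falling factorial. Comparing coefficients of $r^{\delta-k}$ gives
\[
 (d-k)_\kappa\,c(k)=\sum_{j=0}^k\theta_j\,(\delta-k+j)_j\,g_{k-j}.
\]
For fixed $\kappa$ and $i$, we have $g_i/g_0\sim(\delta\kappa/2)^i/i!$ as
$m\to\infty$. Hence, for fixed $k$,
\begin{equation}\label{eq:limit}
 \frac{c(k)}{c(0)\,\delta^k}\longrightarrow\alpha_k:=[t^k]\,\psi(t)^\kappa,
 \qquad\text{where}\quad\psi(t)=\frac{t\,e^{t/2}}{1-e^{-t}} .
\end{equation}
It suffices to find $k\le C\kappa$ with $\alpha_k<0$.

The function $\psi$ is holomorphic for $|t|<2\pi$. On the interval
$[0,2\pi]$ it is bounded and at least $1$, while
$|\psi(i\rho)|=\rho/(2\sin(\rho/2))$ tends to infinity as
$\rho\uparrow2\pi$. Fix $0<\rho<\rho'<2\pi$ with
$|\psi(i\rho)|\ge\psi(\rho)+3$. Let $H$ be the maximum of $|\psi|$ on the
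circle $|t|=\rho'$, and choose an integer $C\ge1$ with
$H(\rho/\rho')^C\le1-\rho/\rho'$. None of these choices depends on
$\kappa$. Cauchy's estimate gives
\[
 \sum_{k>C\kappa}|\alpha_k|\rho^k
 \le\frac{\bigl(H(\rho/\rho')^C\bigr)^\kappa}{1-\rho/\rho'}\le1 .
\]
If $\alpha_k\ge0$ for all $k\le C\kappa$, then
\[
 |\psi(i\rho)|^\kappa\le\sum_{k\le C\kappa}\alpha_k\rho^k+1
 \le\psi(\rho)^\kappa+2 .
\]
This contradicts the choice of $\rho$. So $\alpha_k<0$ for some
$k\le C\kappa$, and by \eqref{eq:limit} we have $c(k)<0$ for all
sufficiently large $m$.
\end{proof}

\end{document}
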